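\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{The structure and enumeration of periodic sequences with prescribed nonlinear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan, Li and Zeng described and counted the $n$-periodic binary sequences with nonlinear complexity $\omega\ge\lfloor 3n/4\rfloor$. We go below this threshold, over any finite alphabet. For $\omega\ge n/2$ the sequences are shown to have one of five forms and are counted exactly. For $\omega\ge(2n-2)/3$ the count is a closed expression in the M\"obius function and greatest common divisors. For every $\omega$, we prove that all long repetitions in a sequence follow from $O(n/\omega)$ relations, and we obtain an exact formula that can be evaluated in time $n^{O(n/\omega)}$. This is polynomial for $\omega\ge\varepsilon n$, for any fixed $\varepsilon>0$. We also prove a conjecture of Yuan, Li and Zeng.

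{\small\textbf{Keywords:} Periodic sequence, nonlinear complexity, de Bruijn graph, enumeration.}
\end{abstract}

\section{Introduction}

A keystream should not be reproducible by a short feedback shift register, whatever its feedback function. The least length of a register that produces a sequence is called its nonlinear, or maximum order, complexity \cite{JansenPhD,Jansen}. To use this measure as a test of randomness, one needs to know how many sequences of period $n$ have a given complexity $\omega$.

Erdmann and Murphy \cite{Erdmann} approximated this distribution. Exact results for binary periodic sequences were obtained by Sun et al.\ \cite{SZLH} for $\omega=n-1$ and by Xiao et al.\ \cite{Xiao} for $\omega=n-2$. For sequences of finite length $n$, Liang et al.\ \cite{Liang} settled the range $\omega\ge n/2$. In the periodic case, Yuan et al.\ \cite{Yuan24} gave a method of generating the sequences in that range. Recently Yuan, Li and Zeng \cite{YLZ} determined their structure and number for $\omega\ge\lfloor 3n/4\rfloor$, and pointed out that their method does not cover $\lceil n/2\rceil\le\omega<\lfloor 3n/4\rfloor$.

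The problem is equivalent to counting the cycles of length $n$ in de Bruijn graphs, and in that form it is older. Bryant and Christensen \cite{BC} and Wan, Xiong and Yu \cite{WXY} counted short cycles in the binary graph, and Maurer \cite{Maurer} proved asymptotic bounds. Our main term $S(n,k)$ is an expression of the same kind as those in \cite{BC,WXY}, and we claim no novelty for it. Below about $3n/4$ it ceases to be the answer, because a sequence can contain several unrelated long repetitions.

In this paper we determine how such repetitions can coexist. For $\omega\ge n/2$ there are at most three of them, and the sequence has one of five forms (Theorem~\ref{thm:structure}). This gives an exact enumeration for all $\omega\ge n/2$, in closed form for $\omega\ge(2n-2)/3$ (Theorem~\ref{thm:count}). It also proves Conjecture~1 of \cite{YLZ} (Proposition~\ref{prop:conj}). We then remove the restriction on $\omega$: the sequences fall into $n^{O(n/\omega)}$ families that do not depend on the alphabet, and they can be counted exactly in time $n^{O(n/\omega)}$ (Theorem~\ref{thm:all}). We use Rauzy graphs and bispecial factors, as developed by Cassaigne \cite{Cas96,Cas97}. In particular, the device of passing to a length at which the subword complexity grows slowly comes from that theory.

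Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:structure} and~\ref{sec:count} treat the structure and the enumeration for $\omega\ge n/2$. Section~\ref{sec:all} treats arbitrary $\omega$, and Section~\ref{sec:end} concludes. Two longer proofs are placed in Appendices A and B.

\section{Preliminaries}\label{sec:pre}

Let $\mathcal A$ be an alphabet of $q\ge2$ letters. A nonempty word is \emph{aperiodic} if it is not a power of a shorter word. A word $x=x_0\cdots x_{n-1}$ is read cyclically, with indices in $\Z_n$, and $x^\infty$ is the corresponding periodic sequence. Its \emph{$k$-windows} are the words
\[
x[i;k]=x_ix_{i+1}\cdots x_{i+k-1},\qquad i\in\Z_n .
\]
The nonlinear complexity $nlc(x^\infty)$ is the least $k$ for which equal $k$-windows always have equal successors \cite{Jansen}. For aperiodic $x$, it is therefore the least $k$ for which the $n$ windows of length $k$ are distinct.

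For $n\ge2$, let $\PP(n,\omega)$ be the set of shift classes of sequences with least period $n$ and nonlinear complexity $\omega$. Let $T(n,k)$ be the number of shift classes with least period $n$ and nonlinear complexity greater than $k$. Then
\begin{equation}\label{eq:PT}
|\PP(n,\omega)|=T(n,\omega-1)-T(n,\omega).
\end{equation}

The de Bruijn graph $D_k$ has the words of length $k$ as vertices and the words of length $k+1$ as edges, each leading from its prefix to its suffix. We identify $x$ with the closed walk of length $n$ that is at $x[i;k]$ at time $i$ and leaves by the edge $x[i;k+1]$. Every closed walk arises from a unique word, and concatenation of closed walks at a common vertex is concatenation of words. A \emph{cycle} is a closed walk without repeated vertices.

Let $\Gamma_k$ be the subgraph traced by $x$, called its Rauzy graph, and let $p(k)$ be the number of distinct $k$-windows of $x$. Put
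\[
\delta(k)=p(k+1)-p(k)=\sum_{A\in\Gamma_k}(\operatorname{outdeg}A-1)=\sum_{A\in\Gamma_k}(\operatorname{indeg}A-1).
\]
Thus $\delta(k)\ge1$ if and only if $nlc(x^\infty)>k$.

The theorem of Fine and Wilf \cite{FW} states that two sequences with periods $a$ and $b$ which agree in $a+b-\gcd(a,b)$ consecutive positions are equal, and hence have period $\gcd(a,b)$.

\begin{lemma}\label{lem:basic}
{\rm(i)} The $a$ windows of length $a-1$ of an aperiodic word of length $a$ are distinct. Hence a closed walk of length at most $k+1$ in $D_k$ is a power of a cycle.

{\rm(ii)} If $u$ and $v$ are closed walks at the same vertex of $D_k$ and are not powers of a common word, then $|u|+|v|\ge k+2$.
\end{lemma}
\begin{proof}
All rotations of a word contain each letter equally often, so a rotation is determined by its first $a-1$ letters. This gives (i). In (ii), $u^\infty$ and $v^\infty$ are different and agree in $k$ consecutive positions, so the theorem of Fine and Wilf applies.
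\end{proof}

\begin{definition}
A \emph{$k$-repeat} of $x$ is an unordered pair of times at which $x$ visits the same vertex of $D_k$ and leaves it by different edges. Its \emph{length} is $k$ plus the number of consecutive edges on which the two visits agree when traced backwards. The two times cut $x$ into two closed walks, the \emph{arcs} of the repeat. The repeat is \emph{primitive} if both arcs are aperiodic. We write $\nu_k(x)$ for the number of primitive $k$-repeats.
\end{definition}

By Lemma~\ref{lem:basic}(i), a word of length $n\le2k+2$ that has a $k$-repeat is aperiodic.

\section{Structure of periodic sequences with nonlinear complexity at least $n/2$}\label{sec:structure}

Let $x$ be aperiodic of length $n$, with $nlc(x^\infty)>k$. A vertex of $\Gamma_k$ is \emph{branching} if its outdegree is at least $2$. An edge leaving a branching vertex continues in a unique way until it first reaches a branching vertex. We call the resulting path a \emph{segment}. The walk $x$ is a cyclic concatenation of segments, and it uses each of them.

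For $k=\omega-1$, the hypothesis $n\le2k+2$ below is exactly $\omega\ge n/2$.

\begin{theorem}\label{thm:structure}
Let $n\le2k+2$, and let $x$ be aperiodic of length $n$ with $nlc(x^\infty)>k$. Up to a shift, $x$ has one of the following forms, where all exponents are positive.
\begin{itemize}
\item[\rm(I)] $x=u^\alpha v$, where $u,v$ are the two segments at the only branching vertex.
\item[\rm(II)] $x=u^\alpha y\,v^\beta z$, where the branching vertices are $A,B$ and the segments are $u:A\to A$, $y:A\to B$, $v:B\to B$ and $z:B\to A$.
\item[\rm(III)] $x=y\,z\,y'z'$, where the branching vertices are $A,B$ and the segments are $y,y':A\to B$ and $z,z':B\to A$.
\item[\rm(IV)] $x=u_1u_2u_3$, where $u_1,u_2,u_3$ are distinct cycles at one vertex of $D_k$.
\item[\rm(V)] $x=u^mv^\alpha u^{m'}v^\beta$ with $m'\ge m+2$ and $\alpha\ne\beta$, where $u,v$ are distinct cycles of some $D_j$, $j<k$, that share only their initial vertex.
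\end{itemize}
In these five cases $(\delta(k),\nu_k(x))$ equals $(1,1)$, $(2,2)$, $(2,2)$, $(2,3)$ and $(3,3)$, respectively. If $3n\le4k+7$, only {\rm(I)} occurs.
\end{theorem}

Such a word has nonlinear complexity exactly $k+1$ if and only if it uses no edge of $D_k$ twice. In that case the exponents in (I) and (II) equal $1$.

The proof uses two lemmas. The first shows that a word with $\delta(k)\ge2$ is built from two blocks and has little room for further repetitions.

\begin{lemma}\label{lem:two}
Let $n\le2k+2$ and $\delta(k)\ge2$. There is a largest $j<k$ with $\delta(j)=1$. The graph $\Gamma_j$ consists of two cycles $u,v$ sharing only their initial vertex $Z$. Up to a shift, $x$ is obtained by substituting $0\mapsto u$, $1\mapsto v$ in an aperiodic cyclic binary word $W$ that contains $00$ and $11$. With $a=|u|$, $b=|v|$ and $t=k-j$, we have $j\le a+b-2$ and
\begin{equation}\label{eq:E}
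E:=\sum_{j<i\le k}(\delta(i)-2)+\sum_{i>k}\delta(i)=n-(a+b)-2t\le a+b-2 .
\end{equation}
All terms of the two sums are nonnegative, and $\delta(j+1)=2$.
\end{lemma}
\begin{proof}
We have $\delta(i)\ge1$ for $0\le i\le k$. If all these values were at least $2$, then $n\ge p(k+1)\ge2k+3$. So $j$ exists, and $\delta(i)\ge2$ for $j<i\le k$.

The graph $\Gamma_j$ has one vertex $Z$ of outdegree $2$ and one vertex of indegree $2$, and all other degrees are $1$. A $(j+1)$-window with more than one successor ends in $Z$ and has exactly two successors. Since $\delta(j+1)\ge2$, there are at least two such windows. Hence $Z$ is also the vertex of indegree $2$, $\delta(j+1)=2$, and each edge into $Z$ is followed somewhere in $x$ by each edge out of $Z$. This proves the claims on $\Gamma_j$ and $W$.

Lemma~\ref{lem:basic}(ii) gives $j\le a+b-2$. Since $p(j+1)=a+b$ and $p(i)=n$ for large $i$, we have $\sum_{i>j}\delta(i)=n-(a+b)$. Therefore
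\[
E=n-(a+b)-2(k-j)\le 2j+2-(a+b)\le a+b-2 .\qedhere
\]
\end{proof}

From $E\ge0$, $j\le a+b-2$ and the occurrence of $00$ and $11$, we obtain
\begin{equation}\label{eq:ab}
2k+4-n\le a+b\le n/2 .
\end{equation}
Give the letters $0$ and $1$ the \emph{weights} $a$ and $b$. Two paths in $\Gamma_j$ can separate, in either direction, only at $Z$. So the $k$-repeats of $x$ correspond to the pairs of positions of $W$ that carry different letters and whose longest common preceding word has weight at least $t$. Up to rotation, the arcs of the repeat are coded by the two parts of $W$ between these positions. An arc is aperiodic exactly when its code is.

\begin{lemma}\label{lem:three}
In Lemma~\ref{lem:two}, suppose that $\delta(k)\ge3$. Then $\delta(k)=3$. Up to rotation and exchange of the letters, $W=0^m1^\alpha0^{m'}1^\beta$ with positive exponents, $m'\ge m+2$, $\alpha\ne\beta$ and $t\le a(m'-1)$. The word $x$ has exactly three $k$-repeats. Each is primitive and has an arc of length at least $am'+b$.
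\end{lemma}

Lemma~\ref{lem:three} is proved in Appendix A.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\delta(k)\ge2$, then \eqref{eq:ab} gives $3n\ge4k+8$. If $\delta(k)\ge3$, Lemma~\ref{lem:three} gives form (V). It remains to classify the words with $\delta(k)\le2$. By Lemma~\ref{lem:basic}(ii), two distinct cycles at a common vertex have total length at least $k+2$. Two such pairs therefore have total length greater than $n$.

If $\delta(k)=1$, there is one branching vertex, and its two segments are cycles. They cannot both be used twice, so $x=u^\alpha v$. The $k$-repeats have arcs $u^l$ and $vu^{\alpha-l}$, for $1\le l\le\alpha$. A closed walk that uses some segment exactly once is aperiodic. Hence exactly the repeat with $l=1$ is primitive.

If $\delta(k)=2$, there is either one branching vertex $A$ of outdegree $3$, or two branching vertices $A,B$ of outdegree $2$. In the latter case each has a segment leading to the other. We distinguish three cases.

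\textbf{Case (1):} $A$ and $B$ both have a segment returning to themselves. Name the segments as in (II). If $y$ and $z$ were used twice, the pairs $(u,yz)$ and $(v,zy)$ would have total length at most $n$. So $x$ has form (II). As above, there is exactly one primitive repeat at $A$ and one at $B$.

\textbf{Case (2):} Neither $A$ nor $B$ has such a segment. Name the segments as in (III), and suppose that $x$ visits $A$ at least three times. After renaming, $y$ and $z$ are each used at least twice, so
\[
n\ge2d+|y'|+|z'|,\qquad d=|yz| .
\]
Suppose that $|y'|\le k-d+1$. The word of length $k+|y'|$ spelled by the path $y'$ has prefix $A$ and suffix $B$, and these overlap in at least $d-1$ letters. Both are windows of the aperiodic word $yz$. By Lemma~\ref{lem:basic}(i), the whole word is the window of $yz$ starting at position $0$. Then $y'$ and $y$ have the same first edge, which is false.

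Thus $|y'|\ge k-d+2$, and likewise $|z'|\ge k-d+2$. This gives $n\ge2k+4$, a contradiction. So every segment is used once. The word has form (III), and its two $k$-repeats are primitive.

\textbf{Case (3):} Either $A$ is the only branching vertex, or exactly one of the two, say $A$, has a segment $u$ returning to itself. In the second situation the other segments are $y:A\to B$ and $z,z':B\to A$. In both situations $x$ is a concatenation of three distinct cycles at $A$, each used at least once; in the second they are $u$, $yz$ and $yz'$.

If one of them, $u_1$, were used twice, the pairs $(u_1,u_2)$ and $(u_1,u_3)$ would have total length at most $n$. So $x$ has form (IV). There are three $k$-repeats: either all at $A$, or two at $A$ and one at $B$. Every arc uses some segment exactly once, so all three are primitive.
\end{proof}

\begin{example}
All five forms occur for $q=2$. Instances are $0001$ with $k=1$ for (I), $0^4(001)^2$ with $k=5$ for (II), $001011$ with $k=2$ for (III), $0^310^410^51$ with $k=7$ for (IV), and $(010)(01)(010)^3(01)^2$ with $k=8$ for (V).
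\end{example}

\begin{remark}
No constant bounds $\nu_k$ once $n-2k$ is unbounded. For $n\ge2k+3$, the word $0^k10^{n-k-2}1$ has at least $n-2k-2$ repeats at the vertex $0^k$ whose arcs each contain a single $1$. All of these are primitive.
\end{remark}

Theorem~\ref{thm:structure} also settles Conjecture~1 of \cite{YLZ}. In the notation of that paper, $x\in\mathcal B(n,c,d)$ means that $d\le\min\{n-c,n/2\}$, that $x[0;d]$ is aperiodic, and that the times $0,d$ form a $(c-1)$-repeat. The length of this repeat is $c-1+add(x)$. With $k=c-1$, the conjecture is the binary case of the following statement, which is proved in Appendix B.

\begin{prop}\label{prop:conj}
Let $n\le2k+2$ and $d=n-k-1\ge1$. Let $x$ be a word of length $n$ such that $x[0;d]$ is aperiodic and the times $0,d$ form a $k$-repeat. If the times $-h,\ d_2-h$ form a strictly longer $k$-repeat, where $0<h<n$ and $1\le d_2\le d$, then $h=d_2$.
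\end{prop}

\section{Enumeration of periodic sequences with nonlinear complexity at least $n/2$}\label{sec:count}

Let $\mu$ be the M\"obius function. For $k\ge0$ define
\[
g(e,f,k)=\begin{cases}(q-1)\,q^{e+f-k-1},&\text{if } k<e+f-\gcd(e,f),\\ 0,&\text{otherwise,}\end{cases}
\]
\[
G(a,b,k)=\sum_{e\mid a}\sum_{f\mid b}\mu(a/e)\,\mu(b/f)\,g(e,f,k),\qquad
S(n,k)=\frac12\sum_{a=1}^{n-1}G(a,n-a,k).
\]

\begin{lemma}\label{lem:G}
$G(a,b,k)$ is the number of pairs $(u,v)$ of aperiodic words of lengths $a,b$ that start at the same vertex of $D_k$ and have different first edges. Consequently
\[
S(n,k)=\frac1n\sum_{x\in\mathcal A^n}\nu_k(x).
\]
\end{lemma}
\begin{proof}
Consider the bipartite graph on $\Z_e\sqcup\Z_f$ with the edges $(h\bmod e,\ h\bmod f)$, $0\le h<k$. It has at least $\gcd(e,f)$ components. For $k=e+f-\gcd(e,f)$ it has exactly that many, by the theorem of Fine and Wilf applied with one letter for each component. For this $k$ it is therefore a forest. So in general it has $\max\{e+f-k,\gcd(e,f)\}$ components.

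Hence $q^{\max\{e+f-k,\gcd(e,f)\}}$ pairs of words of lengths $e,f$ satisfy $u[0;k]=v[0;k]$. Subtracting the same count for $k+1$ gives $g(e,f,k)$. Replacing $u$ and $v$ by their aperiodic roots does not change their windows, so M\"obius inversion proves the first claim. For the second, a word with an ordered primitive repeat is specified by the first of the two times and the pair of arcs.
\end{proof}

Let $F(a,b,j)$ be the number of ordered pairs of distinct cycles of $D_j$, of lengths $a$ and $b$, that share their initial vertex and no other vertex.

\begin{lemma}\label{lem:F}
If $3(a+b)\le4j+7$, then $F(a,b,j)=G(a,b,j)-G(a,b,j+1)$.
\end{lemma}
\begin{proof}
Among the pairs counted by $G(a,b,j)$, those with equal last edges correspond, by rotating both words one step, to the pairs counted by $G(a,b,j+1)$. So the right side counts the pairs whose last edges also differ. These include all pairs counted by $F(a,b,j)$.

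Conversely, let $(u,v)$ be such a pair. The hypothesis implies $a+b\le2j+2$, so $uv$ is aperiodic. By Theorem~\ref{thm:structure} it has form (I) in $D_j$, say $w^\gamma w'$. Its only primitive repeat has arcs $w$ and $w'w^{\gamma-1}$. Their last edges differ, so $\gamma=1$, and the branching vertex is also the only vertex of indegree $2$. Thus $u$ and $v$ are cycles sharing only that vertex.
\end{proof}

To reach $n/2$ we need two further sums. Let $\Xi$ be the set of quadruples $\xi=(i,e,l,\epsilon)$ with $i\in\Z_n$, $e,l\ge1$, $el<n$ and $\epsilon\in\{0,1\}$. To each $\xi$ attach the coefficient
\[
\lambda(\xi)=\begin{cases}(-1)^\epsilon/2,& l=1,\\ (-1)^\epsilon\mu(l),& l\ge2,\end{cases}
\]
and the equations
\begin{equation}\label{eq:xi}
x_{i+h}=x_{i+h+e},\qquad 0\le h<k+(l-1)e+\epsilon .
\end{equation}
Let $c(\xi_1,\dots,\xi_r)$ be the number of classes into which the equations of $\xi_1,\dots,\xi_r$ merge $\Z_n$, that is, $n$ minus the rank of this linear system. Put
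\[
M_r(n,k)=\frac1n\sum_{\xi_1,\dots,\xi_r\in\Xi}\lambda(\xi_1)\cdots\lambda(\xi_r)\,q^{c(\xi_1,\dots,\xi_r)} .
\]

\begin{theorem}\label{thm:count}
Let $n\ge2$ and $k\ge0$.

{\rm(i)} If $3n\le4k+7$, then $T(n,k)=S(n,k)$.

{\rm(ii)} If $2n\le3k+5$, then
\[
T(n,k)=S(n,k)-\sum_{\substack{\alpha\ge2,\ a,b\ge1\\ \alpha a+2b=n}}\eta_\alpha\,G\bigl(a,\,b,\,k-\min\{(\alpha-1)a,\,b\}\bigr),
\]
where $\eta_2=1/2$ and $\eta_\alpha=1$ for $\alpha\ge3$.

{\rm(iii)} If $n\le2k+2$, then
\[
T(n,k)=\frac{11\,S(n,k)-6\,M_2(n,k)+M_3(n,k)}6 .
\]
By \eqref{eq:PT}, part {\rm(ii)} gives $|\PP(n,\omega)|$ for $\omega\ge(2n-2)/3$, and part {\rm(iii)} gives it for $\omega\ge n/2$.
\end{theorem}
\begin{proof}
Each hypothesis implies $n\le2k+2$. So $\nu_k$ vanishes on words that are not aperiodic, and $S(n,k)$ is the sum of $\nu_k$ over the classes counted by $T(n,k)$. Part (i) now follows from Theorem~\ref{thm:structure}.

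(ii) Let $\delta(k)\ge2$, and use the notation of Lemma~\ref{lem:two}. By \eqref{eq:ab},
\[
3(a+b)\ge6k+12-3n>n .
\]
So one letter, say $1$, occurs only twice in $W$. Hence $W=0^\alpha11$ with $\alpha\ge2$ and $\alpha a+2b=n$.

Now take any pair $(u,v)$ counted by $F(a,b,j)$, with $j<k$, and let $x=u^\alpha v^2$. The nonempty paths ending at $Z$ that $x$ continues both by $u$ and by $v$ are the terminal parts of $u^{\alpha-1}$ and of $v$. Put $\tau=\min\{(\alpha-1)a,b\}$. Then $\delta(j)=1$, $\delta(i)=2$ for $j<i\le j+\tau$, and $\delta(i)\le1$ for larger $i$. Thus $\delta(k)\ge2$ exactly when $j\ge k-\tau$.

In that case the primitive $k$-repeats are those with common word $0^{\alpha-1}$ or $1$, so $\nu_k(x)=2$. Also, the shift class of $x$ determines $j$, $\alpha$ and $(u,v)$, except that $u$ and $v$ may be exchanged when $\alpha=2$. Therefore
\[
S(n,k)-T(n,k)=\sum_{\alpha,a,b}\eta_\alpha\sum_{j=k-\tau}^{k-1}F(a,b,j).
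\]
We have $2\tau\le n-(a+b)$ and $a+b\le n/2\le k+1$. So every $j\ge k-\tau$ satisfies
\[
4j+7\ge4k+7-2n+2(a+b)\ge k+2+2(a+b)>3(a+b).
\]
In particular $j\ge0$, and Lemma~\ref{lem:F} applies. The inner sum telescopes to $G(a,b,k-\tau)-G(a,b,k)$. The last term is zero because $a+b\le k+1$.

(iii) Let $c_l(x)$ be the number of ordered $k$-repeats whose first arc is an $l$-th power. For $el<n$, the times $(i,i+el)$ form such a repeat exactly when \eqref{eq:xi} holds for $\epsilon=0$ and fails for $\epsilon=1$. The sum $\sum_l\mu(l)c_l(x)$ counts the ordered $k$-repeats whose first arc is aperiodic.

Every $k$-repeat has at least one aperiodic arc. Otherwise the roots of its two arcs would have total length at most $n/2\le k+1$, contrary to Lemma~\ref{lem:basic}(ii). Hence $\sum_l\mu(l)c_l(x)=\frac12c_1(x)+\nu_k(x)$. This says that $\nu_k(x)$ is the sum of $\lambda(\xi)$ over all $\xi$ whose equations $x$ satisfies. Raising to the $r$-th power and summing over $x$ gives
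\[
M_r(n,k)=\frac1n\sum_{x\in\mathcal A^n}\nu_k(x)^r .
\]
The polynomial $(11\nu-6\nu^2+\nu^3)/6$ equals $0$ at $\nu=0$ and $1$ at $\nu=1,2,3$. The formula now follows from Theorem~\ref{thm:structure}.
\end{proof}

\begin{example}
Let $q=2$. Part (i) gives $|\PP(16,12)|=S(16,11)-S(16,12)=94-42=52$, the value found in \cite{YLZ}.

The case $n=10$, $\omega=6$ lies outside the range of \cite{YLZ}. For $a=1,\dots,5$, the values of $G(a,10-a,5)$ are $16,8,12,10,0$, so $S(10,5)=46$. The correction in (ii) is $G(2,3,3)+G(1,3,2)=4$. It comes from $(01)^2(010)^2$, $0^4(001)^2$ and their complements. Thus $T(10,5)=42$. Since $T(10,6)=S(10,6)=26$, we get $|\PP(10,6)|=16$.
\end{example}

\section{Structure and enumeration for arbitrary nonlinear complexity}\label{sec:all}

Below $n/2$ a word can have many primitive repeats. We show that they are always consequences of a few relations.

For a partition $\pi$ of $\Z_n$, let $|\pi|$ be its number of blocks. A word \emph{fits} $\pi$ if it is constant on every block. The \emph{generic word} $y_\pi$ is the word whose $i$-th letter is the block containing $i$. Write $\pi\le\sigma$ if $\pi$ refines $\sigma$, and let $\hat0$ be the partition into singletons.

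\begin{definition}
Let $k\ge1$. For a set $R$ of pairs from $\Z_n$, let $\pi_k(R)$ be the finest partition in which $i+h$ and $i'+h$ lie in the same block for all $(i,i')\in R$ and $0\le h<k$. These partitions are the \emph{$k$-templates}, and $\TT(n,k)$ is the set of them. The \emph{template of a word} $x$ is $\sigma_k(x)=\pi_k(R)$, where $R$ consists of all pairs with $x[i;k]=x[i';k]$.
\end{definition}

Define integers $\mu_k(\pi)$ on $\TT(n,k)$ by $\mu_k(\hat0)=1$ and, for $\pi\ne\hat0$, by $\mu_k(\pi)=-\sum_{\sigma<\pi}\mu_k(\sigma)$, where $\sigma$ runs over $k$-templates. Put
\[
\chi_{n,k}(q)=\sum_{\pi\in\TT(n,k)}\mu_k(\pi)\,q^{|\pi|},\qquad \chi_{n,0}(q)=0 .
\]

\begin{theorem}\label{thm:all}
Let $1\le k<n$ and $1\le\omega<n$.

{\rm(i)} A word $x$ of length $n$ is aperiodic with nonlinear complexity $k+1$ if and only if the same holds for the generic word of $\sigma_k(x)$.

{\rm(ii)} $|\TT(n,k)|\le n^{10n/k+3}$.

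{\rm(iii)} For every $q\ge2$,
\[
|\PP(n,\omega)|=\frac{\chi_{n,\omega}(q)-\chi_{n,\omega-1}(q)}n .
\]
This polynomial in $q$ can be computed in $n^{O(n/\omega)}$ bit operations, with an absolute implied constant.
\end{theorem}

The identity in (iii) is M\"obius inversion in the sense of Rota \cite{Rota}. The substance of the theorem is the bound (ii), which rests on the following lemma.

\begin{lemma}\label{lem:few}
Let $x$ be any word of length $n$, over any alphabet, and let $1\le k<n$. There are an integer $j$ with $k/2\le j\le k$ and a set $R$ of fewer than $6n/k+1$ pairs such that $x$ fits $\pi_j(R)$, and every word $y$ that fits $\pi_j(R)$ satisfies
\[
x[i;k]=x[i';k]\ \Longrightarrow\ y[i;k]=y[i';k].
\]
\end{lemma}
\begin{proof}
The numbers $\delta(j)$ are nonnegative and have sum less than $n$. The interval $[k/2,k]$ contains more than $k/2$ integers. So it contains some $j$ with $\delta(j)<2n/k$.

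Represent positions by $0,\dots,n-1$. Let $f(i)$ be the first position at which the window $x[i;j]$ occurs. Let $V$ and $H$ be the sets of first positions of the $j$-windows and of the $(j+1)$-windows, respectively. Then $V\subseteq H$ and $|H|-|V|=\delta(j)$. Let $R$ consist of the following pairs:
\begin{itemize}
\item[(a)] $(i,f(i))$, for $i\in H\setminus V$;
\item[(b)] $(i+1,f(i+1))$, for $i\in H$ with $i+1\notin V$;
\item[(c)] $(hj,f(hj))$, for integers $h$ with $0<hj<n$.
\end{itemize}
There are $\delta(j)$ pairs of type (a). Every nonzero element of $V$ has the form $i+1$ with $i\in H$, so there are at most $\delta(j)+1$ pairs of type (b). There are fewer than $n/j\le2n/k$ pairs of type (c). Thus $|R|<6n/k+1$, and $x$ fits $\pi_j(R)$ by construction.

Let $y$ fit $\pi_j(R)$, and put $Z_i=y[f(i);j]$. Given $i$, choose $i^*\in H$ with $x[i^*;j+1]=x[i;j+1]$. Then $f(i)=f(i^*)$ and $f(i+1)=f(i^*+1)$. By (a) and (b),
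\[
Z_i=y[i^*;j],\qquad Z_{i+1}=y[i^*+1;j].
\]
So for every $i\in\Z_n$, the last $j-1$ letters of $Z_i$ are the first $j-1$ letters of $Z_{i+1}$. Hence there is a word $y'$ of length $n$ with $y'[i;j]=Z_i$ for all $i$.

By (c) and $f(0)=0$, the words $y'$ and $y$ have the same $j$-windows at $0,j,2j,\dots$. These windows cover $\Z_n$, so $y'=y$. Thus $y[i;j]$ depends only on $f(i)$, and $y$ has equal $j$-windows wherever $x$ does. Since $k\ge j\ge1$, the same holds for $k$-windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A word fits $\pi_k(R)$ exactly when its $k$-windows agree at all pairs in $R$. So for every $k$-template $\pi$,
\begin{equation}\label{eq:fit}
x\text{ fits }\pi\iff\pi\le\sigma_k(x).
\end{equation}
In particular, $\sigma_k(y_\pi)=\pi$. Note also that if $x$ fits any partition $\pi$, then equal windows of $y_\pi$ give equal windows of $x$.

(i) It follows that $x$ and the generic word of $\sigma_k(x)$ have equal $k$-windows at the same pairs of positions. The same is then true of $(k+1)$-windows. A word is aperiodic with nonlinear complexity $k+1$ exactly when its $(k+1)$-windows are distinct and its $k$-windows are not.

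(ii) Let $\pi$ be a $k$-template, and apply Lemma~\ref{lem:few} to $y_\pi$. The generic word of $\pi_j(R)$ has equal $k$-windows at the same pairs as $y_\pi$. So its template is $\pi$, and $(j,R)$ determines $\pi$.

There are at most $n$ choices of $j$. The pairs of types (a) and (b) number at most $4n/k+1$. Padding their list with $(0,0)$, we see that they can be chosen in at most $n^{8n/k+2}$ ways. The first entries of the pairs of type (c) are determined by $j$, so these pairs can be chosen in at most $n^{2n/k}$ ways. The product of these bounds is $n^{10n/k+3}$.

(iii) Exactly $q^{|\pi|}$ words of $\mathcal A^n$ fit $\pi$. By \eqref{eq:fit},
\[
\chi_{n,k}(q)=\sum_{x\in\mathcal A^n}\ \sum_{\pi\le\sigma_k(x)}\mu_k(\pi)=|\{x\in\mathcal A^n:\sigma_k(x)=\hat0\}| .
\]
These are the words with distinct $k$-windows, that is, the aperiodic words with nonlinear complexity at most $k$. Each shift class contains $n$ of them, and the formula follows.

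To list $\TT(n,k)$, start from $\hat0$ and repeatedly join the templates found so far with the partitions $\pi_k(\{(i,i')\})$. Then evaluate the recursion for $\mu_k$. A chain of partitions has at most $n$ members, so $|\mu_k(\pi)|\le|\TT(n,k)|^n$. The whole computation is therefore polynomial in $n$ and $|\TT(n,k)|$. Now apply (ii) with $k=\omega$ and, if $\omega\ge2$, with $k=\omega-1\ge\omega/2$.
\end{proof}

\begin{example}
The set $\TT(4,2)$ consists of $\hat0$, the four partitions with a block of size three, the partition $\{\{0,2\},\{1,3\}\}$, and the partition with one block. Hence $\chi_{4,2}(q)=q^4-5q^2+4q$. For $q=2$ this counts the four shifts of $0011$.
\end{example}

\begin{remark}
The exponent in Theorem~\ref{thm:all}(ii) is optimal up to a constant factor. Let $k\le n/4$ and $m=\lfloor n/(4k)\rfloor$. Take $2m$ disjoint intervals of length $2k$, and choose in each a $k$-window starting in its first half. Match the first $m$ windows with the last $m$. Different choices give different templates, so $|\TT(n,k)|\ge m!\,k^{2m}\ge(n/22)^m$.
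\end{remark}

\section{Conclusion}\label{sec:end}

We have classified and counted the $n$-periodic sequences with nonlinear complexity at least $n/2$, over every finite alphabet. We have also given an exact formula for every $\omega$, computable in polynomial time whenever $\omega/n$ is bounded away from zero. Below $(2n-2)/3$ our formulas involve ranks or a recursion and are not closed expressions. For $\omega=o(n)$ the number of templates is superpolynomial, and we do not know whether $|\PP(n,\omega)|$ can then be computed in polynomial time.

\appendix
\section*{Appendix A: Proof of Lemma~\ref{lem:three}}

The $(j+\tau)$-windows of $x$ are the paths of length $\tau$ that $x$ follows in $\Gamma_j$. Those with two successors end at $Z$. They form a finite tree $\mathcal R$ with root $Z$, in which the parent of a path is obtained by deleting its first edge. There are $\delta(j+\tau)$ nodes at depth $\tau$.

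A node that does not start at $Z$ has exactly one child. A node that starts at $Z$ is coded by a binary word $Y$, and its depth is the weight of $Y$. Consider the pairs of letters $(c,c')$ for which $cYc'$ occurs in $W$. The word $Y$ is a node with two children, which we call a \emph{fork}, exactly when all four pairs occur. It is a \emph{leaf} exactly when only two pairs occur and they differ in both entries. These are the strong and the weak bispecial factors of \cite{Cas97}.

Both conditions are symmetric in left and right. So the analogous tree $\mathcal L$ of windows with two predecessors has the same forks and the same leaves. The descendants of $Y$ have suffix $Y$ in $\mathcal R$, and prefix $Y$ in $\mathcal L$.

Let $h$ be the largest depth below $t$ at which $\mathcal R$ has exactly two nodes. It exists and is positive, because $\delta(j+1)=2$. Every depth in $(h,t]$ has at least three nodes, so one of the two nodes at depth $h$ is a fork $Y$. Every occupied depth greater than $h$ contributes at least $1$ to $E$. By \eqref{eq:E}, all nodes have depth less than $h+a+b$. Hence:
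\begin{itemize}
\item[$(*)$] If $K$ and $wK$ are coded nodes of depth at least $h$, then $w$ does not contain both letters.
\end{itemize}
It follows that no fork $K$ of depth at least $h$ has another fork $wK$ as a descendant. Indeed, $0wK$ and $1wK$ would both be nodes, and one of them would violate $(*)$.

\medskip\noindent\textbf{Step 1: $Y$ is the only fork of depth at least $h$.}
Otherwise the subtree of the other node at depth $h$ contains exactly one fork $Y^*$. The nodes of depth greater than $h$ then form five paths: two paths $P_0,P_1$ issuing from $Y$, a possibly empty path $Q$ ending at $Y^*$, and two paths $P_0^*,P_1^*$ issuing from $Y^*$. Here the index is the letter by which the fork is extended. A path with index $0$ has at least $a$ nodes, and a path with index $1$ has at least $b$ nodes. At least three of the five paths meet depth $t$.

If $P_0$ and $P_1$ both do, they have at least $2(t-h)$ nodes together, and $P_0^*,P_1^*$ have at least $a+b$ more. Otherwise the paths meeting depth $t$ are $P_c,P_0^*,P_1^*$ for some $c$. Then $P_c$, $Q$ and $P^*_{1-c}$ have at least $2(t-h)$ nodes together, and $P_{1-c},P_c^*$ have at least $a+b$ more. In both cases $E\ge a+b$, contrary to \eqref{eq:E}.

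\medskip\noindent\textbf{Step 2: the form of $W$.}
By Step 1, $\delta(k)=3$, and there are exactly three leaves of depth at least $h$. All three have depth at least $t$. Since $Y$ is a fork of both trees, at least two of these leaves have suffix $Y$ and at least two have prefix $Y$. So some leaf equals $wY=Yw'$ with $w$ nonempty.

By $(*)$, $w$ is a power of one letter, say $0$. Then $Y=0^m$ with $m\ge1$, and this leaf is $0^M$ with $M>m$. Again by $(*)$, the other leaf descending from $Y$ in $\mathcal R$ is $1^i0^m$ for some $i\ge1$. Together with \eqref{eq:E}, we now have
\begin{equation}\label{eq:t}
t\le aM,\qquad t\le am+bi,\qquad n<2t+2(a+b).
\end{equation}

Since $0^m$ is a fork, $W$ has a run of exactly $m$ zeros. Since $0^{M+1}$ occurs, it has a run of $m'\ge M+1\ge m+2$ zeros. Since $1^i0^m$ has both predecessors, it has a run of exactly $i$ ones and a run of $i'>i$ ones. If $W$ had any further run, it would have a further run of each letter. Then
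\[
n\ge a(m+M+2)+b(2i+2)\ge2t+2(a+b),
\]
contrary to \eqref{eq:t}. So $W=0^m1^\alpha0^{m'}1^\beta$ with $\{\alpha,\beta\}=\{i,i'\}$. Moreover $t\le a(m'-1)$ and $n=a(m+m')+b(i+i')$.

\medskip\noindent\textbf{Step 3: the $k$-repeats.}
Let $K$ be the common word of a $k$-repeat, so that its weight is at least $t$.

If $K=1^r$, then $t\le b(i'-1)$. With $t\le a(m'-1)$, this gives $n\ge2t+a(m+1)+b(i+1)$, contrary to \eqref{eq:t}.

If $K=0^r$ with $r\le m'-2$, then $t\le a(m'-2)$. With $t\le am+bi$, this gives $n\ge2t+2a+bi'$, again contrary to \eqref{eq:t}. The only remaining power of $0$ is $0^{m'-1}$. It occurs twice and gives one $k$-repeat, whose arcs are coded, up to rotation, by $0$ and $0^m1^\alpha0^{m'-1}1^\beta$.

Otherwise $K$ contains $01$ or $10$. Each of these occurs exactly twice in $W$, and the longest common extension of the two occurrences is $0^m1^i$ or $1^i0^m$, respectively. Both words have weight at least $t$, so they give two $k$-repeats. Each of their arcs is coded, up to rotation, by one run of zeros and one run of ones of $W$.

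All six arcs are aperiodic. Each of the three repeats has an arc whose code contains at least $m'$ zeros and at least one $1$. \qed

\section*{Appendix B: Proof of Proposition~\ref{prop:conj}}

Let $\rho$ be the first repeat and $\rho'$ the longer one. The word $x$ is aperiodic, and the arcs of $\rho$ have lengths $d\le k+1$ and $k+1$.

In forms (II) and (IV), every $k$-repeat has an arc containing two distinct cycles at a common vertex. Such an arc has length at least $k+2$. In form (V), Lemmas~\ref{lem:two} and~\ref{lem:three} show that every $k$-repeat has an arc of length at least $am'+b\ge t+a+b\ge k+2$. So $x$ has form (I) or (III).

\medskip\noindent\textbf{Case (1):} $x$ is a shift of $u^\alpha v$. The repeats have arcs $u^l$ and $vu^{\alpha-l}$, and the second arc has length at least $k+2$ unless $l=\alpha$. So $\rho$ has $l=\alpha$, while $\rho'$ has $l<\alpha$. In particular $\alpha\ge2$, so the aperiodic arc $x[0;d]$ is $v$. The arc of $\rho'$ from $-h$ to $d_2-h$ has length at most $k+1$. It is therefore $u^l$, and it ends where $v$ begins, at time $0$. Hence $h=d_2$.

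\medskip\noindent\textbf{Case (2):} $x=yzy'z'$, where $\rho$ has arcs $u=yz$ and $v=y'z'$ of lengths $d$ and $k+1$. We show that this case is impossible.

Traced backwards, $y$ and $y'$ separate before either is exhausted, and so do $z$ and $z'$. Hence the lengths $L<L'$ of $\rho$ and $\rho'$ are the lengths of two common windows of $u^\infty$ and $v^\infty$ whose occurrences cannot be extended on either side. Put $r=k+1-d$. If $r=0$, the common window of length $L'\ge d$ would extend indefinitely. So $r\ge1$, and $L\ge k=d+r-1\ge d$.

Rotate $u$ and $v$ so that the common window of length $L$ starts at position $0$ of both. Then $v=uw$ with $|w|=r$. At times $0$ and $d$, the walk $v$ visits the same vertex of $D_{L-d}$, arriving by different edges and leaving by different edges. These visits cut $v$ into the closed walks $u$ and $w$. Write $N_s(\cdot)$ for the multiset of $s$-windows of a word. The edges of $v$ are those of $u$ together with those of $w$, so
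\[
N_s(v)=N_s(u)+N_s(w)\qquad\text{for } s\le L-d+1 .
\]
This equality fails for $s=L-d+2$, because the cut matches the two arriving edges with the two leaving edges in the opposite way.

In the same manner, the window of length $L'$ gives a word $w'$ of length $r$ with $N_s(v)=N_s(u)+N_s(w')$ for $s\le L'-d+1$. Since $r\le L-d+1$, we get $N_r(w)=N_r(w')$, so $w'$ is a rotation of $w$. The displayed equality therefore also holds for $s=L-d+2\le L'-d+1$, a contradiction. \qed

\end{document}
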